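\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The main bifurcation curve]{The main bifurcation curve of the capillary-gravity Whitham equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all bell-shaped periodic waves of the capillary-gravity Whitham equation with surface tension $T\geq 4/\pi^2$. For each period they form, up to symmetries, one real-analytic curve, on which the depth of the trough is a global coordinate. The curve has no loop and no secondary bifurcation of the same period, and the wavespeed tends to infinity along it. For arbitrary $T>0$ we bound the amplitude by the speed, show that every bifurcating continuum reaches infinite speed, and prove that a supercritical continuum stays bell-shaped exactly when an explicit kernel is monotone. This confirms the numerically conjectured preservation of shape for $T\geq4/\pi^2$ and for $T\leq 4/25$, and disproves it for $1/3\leq T<4/\pi^2$. Fast bell-shaped waves approach the constant state in $L^p$ precisely for $p<2$.
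\end{abstract}

\maketitle

\section{Introduction}

Our subject is the steady periodic waves of the capillary-gravity Whitham equation
\[
u_t+m_T(D)u_x+2uu_x=0,\qquad m_T(\xi)=\Big(\frac{(1+T\xi^2)\tanh\xi}{\xi}\Big)^{1/2},
\]
where $D=-i\partial_x$ and $T>0$ measures surface tension. A wave of speed $c$ and wavenumber $\kappa>0$, rescaled to $\Sp=\R/2\pi\Z$, satisfies
\begin{equation}\label{eq:u}
-cu+Mu+u^2=0,\qquad M=m_T(\kappa D).
\end{equation}
The lines of constant solutions $u=0$ and $u=c-1$ are exchanged by the Galilean symmetry $(u,c)\mapsto(u+1-c,2-c)$. Small waves leave the first line at $c=m_T(\kappa)$, and we call $\kappa$ \emph{supercritical} if $m_T(\kappa)>1$. A solution is \emph{bell-shaped} if it is even, non-constant and non-decreasing on $(0,\pi)$, so that its trough lies at the origin.

Ehrnstr\"om, Johnson, M{\ae}hlen and Remonato \cite[Theorem 3.6]{EJMR} continued the small waves, under a non-degeneracy condition, to a curve that is either unbounded or a loop. For $T\geq4/\pi^2$ they controlled its shape while $\max u<c/2$, but could exclude neither the loop nor blow-up at bounded speed \cite[Proposition 5.4]{EJMR}. Their computations suggested that all supercritical waves remain bell-shaped, that $c\to\infty$, and that the waves approach $c-1$ in $L^2$ but not in $L^\infty$. Further numerical work is found in \cite{CH,RK}. We know of no later proof of these statements.

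The main result, Theorem~\ref{thm:main}, describes the whole set of bell-shaped waves for $T\geq4/\pi^2$. \emph{For every $\kappa>0$ and every $d>\frac12(m_T(\kappa)-1)$ there is exactly one bell-shaped solution with
\[
c>1,\qquad \tfrac12(c-1)-\min u=d,
\]
and there are no others with $c>1$. It depends analytically on $d$, and $c\to\infty$ as $d\to\infty$.} For each $T<4/\pi^2$ this is false when the period is long.

In Section~\ref{sec:kernel} we study the jump kernel $J$ of $M-\mathrm{Id}$, in place of the kernel of $M^{-1}$ used in \cite{EJMR}. Its monotonicity gives a maximum principle with no restriction on the amplitude. For $T\geq 4/\pi^2$, the complete monotonicity theorem of \cite{EJMR} also lets us realise $M-\mathrm{Id}$ as a Dirichlet-to-Neumann map, by the method of Kwa\'snicki and Mucha \cite{KM}.

Sections~\ref{sec:global} and~\ref{sec:fast} concern all $T>0$. We prove the bound $\|u\|_\infty\lesssim1+|c|$ in Theorem~\ref{thm:bound}, and deduce in Theorem~\ref{thm:unbounded} that every bifurcating continuum, sub- or supercritical, reaches infinite speed. Theorem~\ref{thm:fast} gives the limiting profile of fast bell-shaped waves. Their tails turn out to reproduce $J$.

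Section~\ref{sec:nondeg} contains the key step, a non-degeneracy result that assumes nothing about the Morse index. The closest earlier results concern $|D|^\alpha\phi+\phi=\phi^2$. Amick and Toland \cite{AT} classified its solitary and periodic waves for $\alpha=1$. On the line, Frank and Lenzmann \cite{FL} proved uniqueness of ground states, and Fall and Weth \cite{FW} of all positive solutions; see \cite{JZZ} for other nonlinearities. Periodic uniqueness is proposed as a further problem in \cite{FW}, and periodic constrained minimisers are studied in \cite{HJ,NLP}. From \cite{FL} we take the use of nodal domains of an extension. From \cite{FW} we take a Picone identity and the idea of playing it against nodal domains that avoid the axis of symmetry. The arguments on the line also rely on scaling, which neither the circle nor $m_T$ allows. We compare instead the nodal domains of a function with those of its \emph{primitive}.

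The bifurcation diagram is assembled and discussed in Section~\ref{sec:diagram}. One kernel estimate is deferred to Appendix~\ref{app}.

\section{Properties of the jump kernel $J$}\label{sec:kernel}

Continuous solutions of \eqref{eq:u} are smooth, and a set of solutions on which $\|u\|_\infty+|c|$ is bounded is precompact in $C^\infty(\Sp)\times\R$ \cite[Lemma 3.4, Proposition 5.1]{EJMR}. We use the topology of $H^3(\Sp)$. Put
\[
A=M-\mathrm{Id},\qquad a_j=m_T(\kappa j)-1,\qquad b=\tfrac12(c-1),\qquad v=b-u.
\]
Then \eqref{eq:u} becomes
\begin{equation}\label{eq:v}
Av=v^2-b^2.
\end{equation}
Integration shows that $b^2$ is the mean of $v^2$. Thus non-constant solutions have $b\neq0$, and $v$ determines $b$ up to its sign, which is the Galilean symmetry. We therefore call $v$ a solution when $Av-v^2$ is constant, and take $b\geq0$ unless otherwise stated. For a bell-shaped solution, $v$ is non-increasing on $(0,\pi)$.

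The partial fraction expansion of $\coth$ gives
\begin{equation}\label{eq:super}
m_T(\xi)^2-1=\xi\tanh\xi\,\Big(T-\sum_{n\geq1}\frac{2}{\xi^2+\pi^2n^2}\Big).
\end{equation}
Hence $0<a_1<a_2<\cdots$ for supercritical $\kappa$, and every $\kappa$ is supercritical when $T\geq\frac13$.

Let $\tau=\sqrt{T\kappa}$. The numbers $r_j=m_T(\kappa j)-\tau|j|^{1/2}$ are $O(|j|^{-3/2})$, so
\[
M=\tau|D|^{1/2}+R\,*,\qquad R(x)=\frac1{2\pi}\sum_{j\in\Z}r_je^{ijx},
\]
with $R$ continuous and of integral one. For Lipschitz $f$ it follows that
\begin{equation}\label{eq:J}
\begin{gathered}
Af(x)=\int_\Sp\big(f(x)-f(y)\big)J(x-y)\dd y,\\
J(x)=\frac{\tau}{2\sqrt{2\pi}}\sum_{n\in\Z}|x+2\pi n|^{-3/2}-R(x).
\end{gathered}
\end{equation}
We also need the kernel of $(|D|^{1/2}+1)^{-1}$ on $\R$. Rotating the contour of integration gives
\[
g(x)=\frac1\pi\int_0^\infty\frac{\sqrt{r/2}\,e^{-r|x|}}{1+\sqrt{2r}+r}\dd r .
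\]
Thus $g$ is positive, even, decreasing in $|x|$ and of integral one. Moreover $g\lesssim|x|^{-1/2}$ everywhere, and $g\gtrsim|x|^{-1/2}$ for $|x|\leq1$.

\subsection{Monotonicity}
For $T\geq4/\pi^2$, the function $1/m_T(\sqrt\lambda)$ is a Stieltjes function \cite[Theorem 2.6 and its proof]{EJMR}. Its reciprocal is then a complete Bernstein function \cite[Theorem 7.3]{SSV}. In view of its behaviour at $0$ and $\infty$, this means that
\begin{equation}\label{eq:cbf}
\alpha(\lambda):=m_T(\kappa\sqrt\lambda)-1=\int_{(0,\infty)}\frac{\lambda}{\lambda+r^2}\dd\sigma(r)
\end{equation}
for a positive measure $\sigma$.

\begin{proposition}\label{prop:J}
The following statements hold.
\begin{itemize}
\item[(i)] If $T\geq4/\pi^2$, then $J$ is positive and decreasing on $(0,\pi)$.
\item[(ii)] If $\kappa\geq5$ is supercritical, then $J$ is decreasing on $(0,\pi)$. When $T\leq4/25$, this covers every supercritical $\kappa$.
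\item[(iii)] If $T<4/\pi^2$, then $J$ is not monotone on $(0,\pi)$ for any sufficiently small $\kappa$. There is $T_1<\frac13$ such that, for each $T\in(T_1,4/\pi^2)$, monotonicity fails at some supercritical $\kappa$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{eq:cbf}, $J(x)=\int \frac{r\cosh(r(\pi-x))}{2\sinh(\pi r)}\dd\sigma(r)$ on $(0,\pi)$, which gives (i). Part (ii) is proved in Appendix~\ref{app}.

For (iii), let $\mathcal J$ be the distribution on $\R$ with Fourier transform $-m_T$. All derivatives of $m_T$ of order at least two are integrable. Hence $x^{2n}\mathcal J$ is bounded and continuous for each $n\geq1$, and
\[
\int_\R x^{2n}\mathcal J\dd x=(-1)^{n+1}m_T^{(2n)}(0).
\]
Since $T<4/\pi^2$, the symbol $m_T$ is analytic and non-zero in the disc $|\xi|<\pi/2$. If $\mathcal J\geq0$ off the origin, the Taylor series would give $0<m_T(i\eta)\leq1$ for $0<\eta<\pi/2$. But $m_T(i\eta)^2=(1-T\eta^2)\tan(\eta)/\eta$ tends to $\infty$ as $\eta\to\pi/2$. So $\mathcal J$ is negative somewhere. As it decays, there are $0<x_0<x_1$ with $\mathcal J(x_0)<\mathcal J(x_1)$. Poisson summation gives
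\[
\kappa J(\kappa x)=\sum_{n\in\Z}\mathcal J(x+2\pi n/\kappa)\to\mathcal J(x)\qquad(\kappa\to0),
\]
so $J(\kappa x_0)<J(\kappa x_1)$ for small $\kappa$. Since $J(0+)=+\infty$, it is not monotone. For $T\geq\frac13$ these $\kappa$ are supercritical. At a fixed $\kappa$, both this inequality and supercriticality are open conditions in $T$, and $T=\frac13$ yields $T_1$.
\end{proof}

\subsection{Extension to a half-strip}
Let $T\geq4/\pi^2$. We use Krein's theorem on strings \cite[Theorem 3.1]{KM}, which for a function of the form \eqref{eq:cbf} reads as follows. There is a locally finite measure $\omega$ on $[0,\infty)$, with no atom at $0$, and for each $\lambda\geq0$ a non-negative, non-increasing, convex function $\varphi_\lambda$, such that
\[
\varphi_\lambda''=\lambda\varphi_\lambda\,\omega\ \text{ on }(0,\infty),\qquad \varphi_\lambda(0)=1,\qquad\varphi_\lambda'(0+)=-\alpha(\lambda).
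\]
The \emph{extension} of a smooth function $f=\sum f_je^{ijx}$ is the bounded Lipschitz function $F(x,y)=\sum f_j\varphi_{j^2}(y)e^{ijx}$. Set
\[
\E(F,\Psi)=\int_0^\infty\!\!\int_\Sp F_y\Psi_y\dd x\dd y+\int_0^\infty\!\!\int_\Sp F_x\Psi_x\dd x\dd\omega(y).
\]
Then $\E(F,F)<\infty$. If $\Psi$ is bounded and Lipschitz, with $\E(\Psi,\Psi)<\infty$ and $\psi=\Psi(\cdot,0)$, then
\begin{equation}\label{eq:energy}
\E(F,\Psi)=\int_\Sp\psi Af\dd x,\qquad \E(\Psi,\Psi)\geq\int_\Sp\psi A\psi\dd x.
\end{equation}
The identity follows by integrating by parts in each Fourier mode, as $\varphi_\lambda'(\infty)=0$. The inequality follows from it by Cauchy--Schwarz in each mode.

Let $\Sigma=[0,\pi]\times[0,\infty)$. Its \emph{base} is the side $y=0$, and its \emph{walls} are the sides $x=0$ and $x=\pi$. A \emph{nodal domain} of $F$ is a component of $\{F\neq0\}$ in $\Sigma$. It is relatively open and path-connected.

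\begin{lemma}\label{lem:domain}
Let $f$ be smooth and either even or odd, and let $\Omega$ be a nodal domain of its extension $F$. Then $\Omega$ meets the base. Let $\psi$ be the trace of $F1_\Omega$ on $[0,\pi]$, continued evenly if $\Omega$ meets a wall and oddly otherwise. Then $\psi\neq0$ is Lipschitz, and
\[
\int_0^\pi\psi A\psi\dd x\leq\int_0^\pi\psi Af\dd x.
\]
\end{lemma}

\begin{proof}
The function $\Psi=F1_\Omega$ is Lipschitz on $\Sigma$. Almost everywhere on each horizontal or vertical line, its derivative along that line is $1_\Omega$ times that of $F$. If $\Omega$ meets a wall, then $f$ is even, and we apply \eqref{eq:energy} to the even continuation of $\Psi$. Otherwise we apply the identity to its continuation by zero, and the inequality to its odd continuation. Writing $\E_\Sigma$ for the energy over $\Sigma$, we obtain in both cases
\[
\int_0^\pi\psi A\psi\dd x\leq\E_\Sigma(\Psi,\Psi)=\E_\Sigma(F,\Psi)=\int_0^\pi\psi Af\dd x.
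\]
If $\psi=0$, then $\Psi_y=0$ and hence $\Psi=0$, which is absurd.
\end{proof}

\section{Global bifurcation}\label{sec:global}

In this section $T,\kappa>0$ are arbitrary.

\subsection{An a priori bound}

\begin{theorem}\label{thm:bound}
Every solution of \eqref{eq:u} on $\Sp$ satisfies $\|u\|_\infty\leq C(1+|c|)$, where $C$ depends only on $T$ and $\kappa$.
\end{theorem}

\begin{remark}
The equation is $L^2$-critical. The proof gains a logarithm over the scale-invariant estimate, as in Liouville theorems at Serrin's exponent.
\end{remark}

\begin{proof}
We first show that a bounded continuous function $Z$ on $\R$ with
\begin{equation}\label{eq:Z}
g*Z^2\leq Z\leq g*Z^2+1
\end{equation}
is bounded by an absolute constant $C_0$. Fix $x_0$ and let $I(r)=\int_{|x-x_0|<r}Z^2\dd x$. For $r\leq\frac12$ we have $Z(x_0\pm r)\geq g(2r)I(r)$, so $I'\gtrsim I^2/r$. Integrating from $r$ to $\frac12$ gives
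\[
I(r)\leq I_*(r):=\frac{C}{\log(1/(2r))},\qquad 0<r<\tfrac12,
\]
uniformly in $x_0$. As $g$ is monotone and integrable, it follows that the integral $\int_{|y|>r}g(y)Z^2(x_0-y)\dd y$ is at most a constant $C_r$ depending only on $r$. Let $S=\sup Z>0$. Splitting the convolution at $|y|=\rho$ and $|y|=r$, we find
\[
S\leq1+C\rho^{1/2}S^2+C\rho^{-1/2}I_*(r)+C_r
\]
for all $\rho>0$. Choose $\rho^{1/2}=1/(4CS)$, and fix $r$ with $4C^2I_*(r)\leq\frac14$. Then $S\leq 2+2C_r=:C_0$.

Now let $v\neq0$ solve \eqref{eq:v}. Then $\tau|D|^{1/2}v=v^2+q$, where
\[
q=v-R*v-b^2,\qquad |q|\leq\ell^2:=b^2+(1+\|R\|_1)\|v\|_\infty.
\]
At a minimum of $v$ we have $|D|^{1/2}v\leq0$, so $v\geq-\ell$. The function $Z(X)=(2\ell)^{-1}(v+\ell)(\tau^2X/4\ell^2)$ satisfies $(|D|^{1/2}+1)Z=Z^2+p$, where $p$ is the rescaled version of $(\ell^2+q)/4\ell^2$ and takes values in $[0,\frac12]$. Hence \eqref{eq:Z} holds, and $\|v\|_\infty\leq(2C_0+1)\ell$. By the definition of $\ell$, this gives $\|v\|_\infty\lesssim1+|b|$.
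\end{proof}

\subsection{Unbounded continua}
Let $\mathcal S$ consist of the even non-constant solutions $v$ together with the constants $a_j/2$, $j\geq1$. Let $\C$ be the component of $\mathcal S$ containing $a_1/2$.

\begin{theorem}\label{thm:unbounded}
The parameter $b$ is unbounded on $\C$. Consequently, the continuum of solutions of \eqref{eq:u} issuing from $(0,m_T(\kappa))$ attains every speed $c>m_T(\kappa)$ if $m_T(\kappa)\geq1$, and every speed $c<m_T(\kappa)$ if $m_T(\kappa)\leq1$.
\end{theorem}

\begin{proof}
As in \cite{NLP}, write $v=\lambda/2+z$ with $z$ of mean zero. If $\Pi$ denotes subtraction of the mean, the equation becomes
\[
z=(\lambda+1)M^{-1}z+M^{-1}\Pi z^2,
\]
and $M^{-1}$ is compact. The trivial solutions are $z=0$, and the linearisation there is singular at $\lambda=a_j$. By Rabinowitz's theorem \cite{Rab}, the continuum bifurcating at a simple such value is unbounded or reaches the trivial line at another one.

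We apply this in a subspace of shorter period, a standard device in the presence of symmetry \cite{Hea}. Suppose that $\C$ is bounded, and let $j$ be the largest index with $a_j/2\in\C$. Among even $2\pi/j$-periodic functions the singular values are $a_{jl}$, $l\geq1$, and $a_j$ is simple by the maximality of $j$. The continuum bifurcating from it lies in $\C$. It is therefore bounded, and it contains no $a_{jl}/2$ with $l>1$. This contradicts Rabinowitz's theorem.

So $\C$ is unbounded, and by Theorem~\ref{thm:bound} so is $b$. Finally take $(u,c)=(\pm b-v,1\pm2b)$ with the sign of $a_1$, either sign being allowed when $a_1=0$.
\end{proof}

If $\kappa$ is supercritical, $a_1$ is simple. Near $a_1/2$, the set $\mathcal S$ is then the analytic curve of \cite[Theorem 3.1]{EJMR},
\begin{equation}\label{eq:local}
v_t=\tfrac12a_1+t\cos x+O(t^2),\qquad v_{-t}=v_t(\cdot+\pi),
\end{equation}
whose members are bell-shaped exactly for $t>0$. Let $\C_\pm$ be the component of $\C\setminus\{a_1/2\}$ containing the arc $\pm t>0$. A non-empty open and closed subset of $\C\setminus\{a_1/2\}$ must accumulate at $a_1/2$, and so contains one of the two arcs. Hence $\C=\C_+\cup\C_-\cup\{a_1/2\}$. Since $\C_-$ is a translate of $\C_+$, the parameter $b$ is unbounded on $\C_+$.

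\subsection{Nodal properties}
We denote the linearisation at a solution $v$ by
\[
L=A-2v.
\]

\begin{lemma}\label{lem:nodal}
Let $v$ be a bell-shaped solution.
\begin{itemize}
\item[(i)] One has $2v(\pi)<a_1<2v(0)$. In particular, the only possible constant limit of bell-shaped solutions is $a_1/2$.
\item[(ii)] If $J$ is non-increasing on $(0,\pi)$, then $v'<0$ on $(0,\pi)$ and $v''(0)<0<v''(\pi)$. In particular, all nearby even solutions are bell-shaped.
\item[(iii)] Under the same condition, $\int_0^\pi\psi L\psi\dd x\geq0$ for every odd Lipschitz function $\psi$, with equality only for multiples of $v'$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $w=-v'$ is odd, non-negative on $(0,\pi)$, and satisfies $Lw=0$. Testing with $\sin x$ gives $\int_0^\pi(2v-a_1)w\sin x\dd x=0$, which proves (i).

For odd $f$ and $0<x<\pi$, formula \eqref{eq:J} reads
\[
Af(x)=\int_0^\pi\big(f(x)-f(y)\big)k(x,y)\dd y+2f(x)\int_0^\pi J(x+y)\dd y,
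\]
where $k(x,y)=J(x-y)-J(x+y)$. If $J$ is non-increasing, then $k\geq0$, and $k>0$ near the diagonal. If $w(x_0)=0$ at an interior point, then $Aw(x_0)=0$, which forces $w=0$ near $x_0$. By connectedness, $w>0$ on $(0,\pi)$.

Suppose that $w'(0)=0$. Differentiating $Aw=2vw$ at the origin gives
\[
0=(Aw')(0)=-2\int_0^\pi w'J\dd y=2\int_{(0,\pi)}w\dd J<0,
\]
a contradiction. The same argument applies to $w(\pi-\cdot)$, and (ii) follows.

By (ii), $\eta=\psi/w$ is bounded. Subtracting $\eta Lw=0$ from $L\psi$ and symmetrising, we obtain the Picone identity (compare \cite[Lemma 3.1]{FW})
\[
\int_0^\pi\psi L\psi\dd x=\frac12\int_0^\pi\!\!\int_0^\pi k(x,y)w(x)w(y)\big(\eta(x)-\eta(y)\big)^2\dd x\dd y.
\]
This proves (iii).
\end{proof}

\section{Waves of large speed}\label{sec:fast}

We shall use the following result of Fall and Weth \cite[Theorem 1.3]{FW}, which for ground states is due to \cite{FL}. The equation $|D|^{1/2}Q+Q=Q^2$ has exactly one positive even solution $Q\in H^{1/4}(\R)$, and $|D|^{1/2}+1-2Q$ has no non-zero even null function in $H^{1/4}(\R)$. Let $N=T\kappa\|Q\|_{L^2(\R)}^2$.

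\begin{theorem}\label{thm:fast}
Let $T,\kappa>0$, and let $(u_n,c_n)$ be bell-shaped solutions with $c_n\to\infty$. Put $\phi_n=c_n-1-u_n$ and $\nu_n=c_n-2$.
\begin{itemize}
\item[(i)] The functions $Q_n(X)=\nu_n^{-1}\phi_n(T\kappa X/\nu_n^2)$ converge to $Q$, uniformly and in $L^2$ over the period centred at the origin.
\item[(ii)] One has $\|\phi_n\|^2_{L^2(\Sp)}\to N$. The norm $\|\phi_n\|_{L^p(\Sp)}$ tends to $0$ for $1\leq p<2$, and to $\infty$ for $p>2$.
\item[(iii)] One has $c_n^2\phi_n(x)\to NJ(x)$ for $0<x<\pi$. In particular, $J$ is non-increasing on $(0,\pi)$.
\end{itemize}
\end{theorem}

\begin{proof}
We have $M\phi_n+\nu_n\phi_n=\phi_n^2$. Let $I_n$ be the centred period of $Q_n$. Then
\begin{equation}\label{eq:Qn}
Q_n=g*(Q_n^2+e_n),\qquad\|e_n\|_{L^p(I_n)}\leq C\nu_n^{-1}\|Q_n\|_{L^p(I_n)}\quad(p=1,\infty).
\end{equation}
By Theorem~\ref{thm:bound} the $Q_n$ are uniformly bounded, and by \eqref{eq:Qn} they are equicontinuous. The same equation gives $Q_n\geq-o(1)$ and $Q_n(0)\geq1-o(1)$. Lemma~\ref{lem:nodal}(i) gives $\min Q_n\leq\frac12+o(1)$. Hence $Q_n(X_n)=\frac34$ for some positive $X_n\in I_n$.

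Suppose that $X_n\to\infty$ along a subsequence. We may assume that $Q_n(X_n+\cdot)$ converges locally uniformly to a function $Z=g*Z^2$ with $Z(0)=\frac34$. It is non-increasing on $(-\infty,0]$ and satisfies $Z(X)\leq Z(-|X|)$. Its limit at $-\infty$ equals its own square, and so is $1$. Thus $Y=1-Z$ is non-negative and satisfies $Y=g*((1+Z)Y)$. It follows that
\[
Y>0,\qquad Y\geq\tfrac74\,g*(1_{(-\infty,0)}Y).
\]
By the Schur test, convolution with $g$ has norm at most $\frac47$ on $L^2(-\infty,0)$. Indicators of long intervals show that the norm is $1$. This contradiction proves that $X_n$ is bounded.

Any locally uniform limit $Q_\infty$ of a subsequence of $Q_n$ is thus even, positive and non-increasing on $[0,\infty)$. It solves $Q_\infty=g*Q_\infty^2$, and its limit at infinity is at most $\frac34$, hence $0$. By monotonicity, for each $\eps>0$ there is $\rho$ such that, along the subsequence, eventually $|Q_n|\leq\eps$ on $I_n\setminus[-\rho,\rho]$. From \eqref{eq:Qn} we have $\int_{I_n}|Q_n|\leq2\int_{I_n}Q_n^2$ for large $n$. Therefore
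\[
\int_{I_n\setminus[-\rho,\rho]}Q_n^2\dd X\leq2\eps\int_{I_n}Q_n^2\dd X.
\]
It follows that $1_{I_n}Q_n\to Q_\infty$ uniformly and in $L^2(\R)$. Then $Q_\infty=g*Q_\infty^2\in H^{1/2}(\R)$, so $Q_\infty=Q$. This proves (i).

Scaling back, we find $\phi_n^2\to N\delta_0$ as measures, $\|\phi_n\|_1=O(\nu_n^{-1})$, and $\|\phi_n\|_p\gtrsim\nu_n^{1-2/p}$. Together with interpolation, this gives (ii).

Let $\mu_n=c_n-1$. Then $\mu_n\phi_n=\phi_n^2-A\phi_n\to N\delta_0$ as distributions. Set
\[
\Gamma_n=\mu_n(\mu_n\phi_n-\phi_n^2)=-\mu_nA\phi_n.
\]
For smooth $\chi$ supported in $(0,\pi)$,
\[
\int\Gamma_n\chi\dd x\to-N(A\chi)(0)=N\int J\chi\dd x.
\]
On each interval $[\delta,\pi]$ we have $\phi_n/\mu_n\to0$ uniformly, so $\Gamma_n$ is eventually non-increasing there. Monotone functions that converge as distributions to a continuous function converge pointwise at interior points. This gives (iii).
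\end{proof}

\section{Non-degeneracy of bell-shaped waves}\label{sec:nondeg}

Throughout this section $T\geq4/\pi^2$ and $v$ is a bell-shaped solution, so all of Lemma~\ref{lem:nodal} applies. We repeatedly use that two paths in $\Sigma$ must meet if their endpoints lie on $\partial\Sigma$ and interlace. An increasing finite sequence in $(0,\pi)$ is called \emph{alternating} for a function if the values there are non-zero and alternate in sign.

\begin{lemma}\label{lem:key}
No smooth even function $h\neq0$ of mean zero has either of the following properties.
\begin{itemize}
\item[(a)] $Lh=0$.
\item[(b)] For some $\eps\in(0,\pi)$, the function $h$ has no zero in $[0,\eps]$, while $Lh=0$ on $[\eps,\pi]$ and $\int_0^\pi(v(0)-v)Lh\dd x=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $h$ is such a function, and let $H$ be its extension. In case (a), put $\eps=0$.

\smallskip\noindent\emph{Step 1: every nodal domain of $H$ meets a wall.}
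Suppose that $\Omega$ does not. Then $\Omega$ avoids $[0,\eps]\times\{0\}$, because in case (b) this segment lies in a nodal domain containing the corner. The odd function $\psi$ of Lemma~\ref{lem:domain} therefore satisfies $\int_0^\pi\psi L\psi\leq\int_0^\pi\psi Lh=0$. By Lemma~\ref{lem:nodal}(iii), it is a non-zero multiple of $v'$. Then $h$ has one sign on $(0,\pi)$, contrary to its mean being zero.

\smallskip\noindent\emph{Step 2: $h$ changes sign finitely often.}
All nodal domains but at most one avoid $[0,\eps]\times\{0\}$. The corresponding functions $\psi$ are mutually orthogonal and satisfy $\int\psi A\psi\leq2\|v\|_\infty\int\psi^2$. After normalisation in $L^2$ they are bounded in $H^{1/4}(\Sp)$, so by compactness there are only finitely many.

Let $p_0<\dots<p_n$ be alternating for $h$. The points $(p_i,0)$ lie in different nodal domains, since a path joining two of them would separate an intermediate point of the opposite sign from the walls. Thus $n$ is bounded. From now on we take $n\geq1$ maximal.

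\smallskip\noindent\emph{Step 3: $n\geq2$.}
This is an orthogonality argument of the kind used in \cite{HJ}. From $L1=-2v$ and $Lv=-v^2-b^2$ we get
\[
L(v(0)-v)=(v(0)-v)^2+b^2-v(0)^2.
\]
Hence $h$ is orthogonal to the constants and to $(v(0)-v)^2$, which is strictly increasing on $(0,\pi)$. A function with exactly one sign change cannot be orthogonal to both.

\smallskip\noindent\emph{Step 4: passage to the primitive.}
Since $h$ has mean zero,
\[
\theta(x)=\int_x^\pi h\dd s=-\int_0^xh\dd s
\]
is smooth, odd and periodic. Its extension $\Theta$ is given by the same integrals of $H(\cdot,y)$, and vanishes on the walls.

Let $s_i$ be the sign of $h(p_i)$. By Step 1, we can join $(p_i,0)$, within its nodal domain, to a wall point $P_i$ of positive height. These paths are disjoint. Hence we meet $P_0,\dots,P_n$ in this order when going up the left wall and then down the right wall.

On a short horizontal segment starting at $P_i$, the sign of $\Theta$ is $-s_i$ if $P_i$ is on the left wall, and $s_i$ if it is on the right wall. By Lemma~\ref{lem:domain}, this segment can be continued to the base within a nodal domain of $\Theta$. The signs of the resulting $n+1$ paths alternate, except at the one possible change of wall. After discarding one path, we are left with $n$ paths $\gamma_1,\dots,\gamma_n$ of alternating signs. Consecutive ones are disjoint, so their feet satisfy $x_1<\dots<x_n$. This sequence is alternating for $\theta$.

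There is no longer one. Indeed, $\theta(0)=\theta(\pi)=0$, so $n+1$ alternating points for $\theta$ would give $n+2$ for $h=-\theta'$, by the mean value theorem.

\smallskip\noindent\emph{Step 5: the last nodal domain of $\Theta$.}
Changing the sign of $h$ if necessary, assume that $\theta(x_n)>0$. Let $x_*=\sup\{x\in(0,\pi):\theta(x)<0\}$. The maximality just proved shows that $x_{n-1}<x_*<x_n$, and that
\[
\theta\leq0\ \text{ on }[x_{n-1},x_*],\qquad\theta\geq0\ \text{ on }[x_*,\pi].
\]
Moreover $x_*>\eps$, because $\theta(x_*)=0$ and $\theta$ has no zero in $(0,\eps]$.

Let $\Omega$ be the nodal domain of $\Theta$ containing $(x_n,0)$. The path $\gamma_{n-1}$ joins $(x_{n-1},0)$ to a wall inside $\{\Theta\leq0\}$. It therefore prevents $\Omega$ from meeting the base to the left of $x_{n-1}$. So the odd function $\psi$ that Lemma~\ref{lem:domain} associates with $\Omega$ is non-negative on $[0,\pi]$ and vanishes on $[0,x_*]$.

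Now $(L\theta)'=-Lh-2v'\theta$, and $L\theta(\pi)=0$ by oddness. Hence
\[
L\theta(x)=2\int_x^\pi v'\theta\dd s\leq0\qquad(x_*\leq x\leq\pi).
\]
Lemma~\ref{lem:domain} gives $\int_0^\pi\psi L\psi\leq\int_0^\pi\psi L\theta\leq0$. By Lemma~\ref{lem:nodal}(iii), $\psi$ is a non-zero multiple of $v'$. This is impossible, since $\psi=0$ on $[0,x_*]$.
\end{proof}

Case (a) alone implies that the bell-shaped waves form a one-dimensional manifold. Case (b) supplies a global coordinate on it, through the following dual statement.

\begin{proposition}\label{prop:nondeg}
If $f$ is smooth and even, $Lf$ is constant and $f(0)=0$, then $f=0$.
\end{proposition}

\begin{proof}
Let $\nu=2\|v\|_\infty$, and let $G$ be the kernel of $(\tau|D|^{1/2}+\nu)^{-1}$ on $\Sp$. It is the periodisation of a rescaled copy of $g$. Hence $G>0$, $G\in L^{3/2}$, and $G(x)\to\infty$ as $x\to0$. The equation $Lh=q$ is equivalent to
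\begin{equation}\label{eq:h}
h=G*q+\mathcal Kh-G*R*h,\qquad\mathcal Kh:=G*\big((\nu+1+2v)h\big).
\end{equation}
The operator $\mathcal K$ preserves positivity. By Young's inequality it maps $L^1\to L^{3/2}\to L^3\to L^\infty$.

Convolution with $G$ is compact on $L^1(\Sp)$, and $L^1$-solutions of \eqref{eq:h} with $q=0$ are smooth. Lemma~\ref{lem:key}(a) and a compactness argument therefore give
\begin{equation}\label{eq:L1}
\|h\|_1\leq C\|Lh\|_1\quad\text{for smooth even $h$ of mean zero.}
\end{equation}

Suppose that $f\neq0$ and $Lf=\gamma$. On even functions, the map $h\mapsto(Lh,\int h)$ from $H^3$ to $H^{5/2}\times\R$ is injective and Fredholm of index $-1$. Its range is annihilated by the non-zero functional $(q,s)\mapsto\int qf-\gamma s$, and so equals the kernel of that functional. In particular, every smooth even $q$ orthogonal to $f$ is of the form $Lh$, with $h$ smooth, even and of mean zero.

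We take for $q$ an approximate point mass. Fix $\eps\in(0,1)$. For $\delta<\eps$, let $\chi_\delta\geq0$ be smooth, even, of integral one and supported in $[-\delta,\delta]$. Let $\{e_i\}$ be a basis for the span of the restrictions of $f$ and $v(0)-v$ to $(-\eps,\eps)$. Choose even $\eta_i\in C_c^\infty(-\eps,\eps)$ with $\int\eta_ie_k=\delta_{ik}$. Since every $e_i$ vanishes at the origin, the function
\[
\eta=\sum_i\Big(\int\chi_\delta e_i\dd x\Big)\eta_i
\]
satisfies $\|\eta\|_\infty\leq1$ when $\delta$ is small. Then $q=\chi_\delta-\eta$ is supported in $(-\eps,\eps)$, is orthogonal to both $f$ and $v(0)-v$, and has $\|q\|_1\leq3$.

Let $h$ be the corresponding solution. In what follows, constants do not depend on $\eps$ or $\delta$. By \eqref{eq:L1}, we have $\|h\|_1\leq C$, and so $e=-G*\eta-G*R*h$ satisfies $\|e\|_\infty\leq C$. Iterating \eqref{eq:h}, we obtain
\[
h=(1+\mathcal K+\mathcal K^2)(G*\chi_\delta+e)+\mathcal K^3h\geq G*\chi_\delta-C.
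\]
On $[0,\eps]$ the right-hand side is at least $\inf_{|x|\leq2\eps}G-C$, which is positive for small $\eps$. Thus $h$ has property (b) of Lemma~\ref{lem:key}, a contradiction.
\end{proof}

\section{Global bifurcation diagram}\label{sec:diagram}

\subsection{The case $T\geq4/\pi^2$}

\begin{theorem}[Main theorem]\label{thm:main}
Let $T\geq4/\pi^2$, $\kappa>0$ and $d_0=\frac12(m_T(\kappa)-1)$.
\begin{itemize}
\item[(i)] For each $d>d_0$, equation \eqref{eq:u} has exactly one bell-shaped solution $(u_d,c_d)$ with
\[
c_d>1,\qquad \tfrac12(c_d-1)-\min u_d=d.
\]
These and their Galilean images are all the bell-shaped solutions. The map $d\mapsto(u_d,c_d)$ is real-analytic, and it extends analytically to $d_0$ with value $(0,m_T(\kappa))$. Moreover $u_d'>0$ on $(0,\pi)$ and $u_d<c_d-1$.
\item[(ii)] The translates of the waves $(u_d,c_d)$ form a connected component of the set of all non-constant solutions on $\Sp$, even or not.
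\item[(iii)] As $d\to\infty$, one has $c_d\to\infty$, and the waves behave as in Theorem~\ref{thm:fast}. The derivative of $d\mapsto c_d$ has finitely many zeros, and each sufficiently large speed belongs to exactly one bell-shaped wave.
\end{itemize}
\end{theorem}

\begin{remark}
The speed cannot replace $d$ in (i). For large $\kappa$ it initially decreases along the curve \cite[Remark 3.7]{EJMR}, so by (iii) the curve folds.
\end{remark}

\begin{proof}
Let $\mathcal B$ be the set of bell-shaped solutions $(v,b)$ of \eqref{eq:v} with $b>0$. On $\mathcal B$ we have $d=v(0)$, and $d>d_0>0$ by Lemma~\ref{lem:nodal}(i). Consider the analytic map
\[
\Phi(v,b)=\big(Av-v^2+b^2,\ v(0)\big),\qquad H^3_{\rm even}\times\R\to H^{5/2}_{\rm even}\times\R.
\]
Its derivative $(f,\beta)\mapsto(Lf+2b\beta,f(0))$ is Fredholm of index zero. At points of $\mathcal B$ it is injective by Proposition~\ref{prop:nondeg}. The inverse function theorem and Lemma~\ref{lem:nodal}(ii) show that $d\colon\mathcal B\to(d_0,\infty)$ is a local homeomorphism with analytic local inverses.

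Since $J>0$, we have $Av(\pi)<0<Av(0)$, that is,
\[
|v(\pi)|<b<v(0)=d.
\]
This gives $u<c-1$. It also shows that a sequence in $\mathcal B$ along which $d$ converges has a convergent subsequence. By Lemma~\ref{lem:nodal}(i), the limit belongs to $\mathcal B$ if $\lim d>d_0$, and is the constant $d_0$ if $\lim d=d_0$. So $d$ is a proper local homeomorphism, and hence a finite covering of $(d_0,\infty)$.

For $d$ close to $d_0$, the whole fibre lies on the arc $t>0$ of \eqref{eq:local}, where $d=d_0+t+O(t^2)$. The covering therefore has exactly one sheet, and (i) follows.

The set of translates in (ii) is connected. By the compactness just shown, it is closed among non-constant solutions. To see that it is open, fix $(v_0,b_0)\in\mathcal B$. Any nearby solution becomes orthogonal to $v_0'$ after a small translation. Without any parity restriction, the map
\[
(v,b,s)\mapsto\Big(Av-v^2+b^2+sv_0',\ v(0),\ \int_\Sp vv_0'\dd x\Big)
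\]
has an invertible derivative at $(v_0,b_0,0)$. Its even part was treated above, and its odd part is injective by Lemma~\ref{lem:nodal}(iii). Thus nearby solutions orthogonal to $v_0'$ are determined by $v(0)$, and so belong to $\mathcal B$. This proves (ii).

Theorem~\ref{thm:bound} gives $d\lesssim1+c_d$, so $c_d\to\infty$. Suppose that $\partial_dc_d=0$ along a sequence $d_n\to\infty$. Then $\partial_dv$ is an even null function of $L$, with value $1$ at the origin. Rescale it as in Theorem~\ref{thm:fast}, and normalise it to a function $f_n$ with $\|f_n\|_\infty=1$. Then
\[
f_n=g*(2Q_nf_n)+O(\nu_n^{-1}).
\]
By Theorem~\ref{thm:fast}(i), the maximum of $|f_n|$ over the centred period is attained in a fixed bounded interval. A subsequence thus converges locally uniformly to an even function $f\neq0$ with $f=g*(2Qf)\in H^{1/2}(\R)$. This contradicts the non-degeneracy of $Q$. So $\partial_dc_d>0$ for large $d$, and analyticity on $[d_0,\infty)$ completes the proof.
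\end{proof}

\subsection{The case of general surface tension}

\begin{theorem}\label{thm:criterion}
Let $T>0$, and let $\kappa$ be supercritical. The following are equivalent.
\begin{itemize}
\item[(a)] The kernel $J$ is non-increasing on $(0,\pi)$.
\item[(b)] Every member of $\C_+$ is bell-shaped.
\item[(c)] There are bell-shaped waves of arbitrarily large speed.
\end{itemize}
They hold if $T\geq4/\pi^2$, if $T\leq4/25$, or if $\kappa\geq5$. They fail for all small $\kappa$ if $\frac13\leq T<4/\pi^2$, and for some supercritical $\kappa$ if $T_1<T<\frac13$.
\end{theorem}

\begin{proof}
Assume (a). By Lemma~\ref{lem:nodal}(i) and (ii), the bell-shaped members of $\C_+$ form a closed and open subset. It is non-empty by \eqref{eq:local}, so (b) holds. Since $b$ is unbounded on $\C_+$, (b) implies (c). Theorem~\ref{thm:fast}(iii) shows that (c) implies (a). The last assertions follow from Proposition~\ref{prop:J}.
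\end{proof}

\subsection{Discussion and summary of results}
For $T\geq4/\pi^2$, the looping alternative of \cite[Theorem 3.6]{EJMR} never occurs, and the non-degeneracy condition there is not needed. The threshold is optimal. If $T<4/\pi^2$ and $\kappa$ is small, then Proposition~\ref{prop:J}(iii) and Theorems~\ref{thm:bound} and~\ref{thm:fast} show that the bell-shaped waves form a bounded set, so that Theorem~\ref{thm:main}(i) fails. The continuum still reaches infinite speed, but it loses its shape on the way.

Two of the numerical predictions in \cite{EJMR} therefore need adjusting. Preservation of the nodal structure holds for very strong and for sufficiently weak surface tension, but fails for some periods in an intermediate range. And the $L^2$-distance from a fast bell-shaped wave to the constant $c-1$ tends to $\sqrt N>0$, so that convergence in $L^2$ holds only relative to the size of $c$.

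Several questions remain open. For $T\geq4/\pi^2$, we have not shown that \emph{every} non-constant periodic wave is a translate of one that is bell-shaped in its minimal period, nor that the curve folds at most once. For $T<4/\pi^2$ with $J$ monotone, we know that $\C_+$ is bell-shaped and unbounded, but not that it is a single curve. When $J$ is not monotone or $\kappa$ is not supercritical, the continuum of Theorem~\ref{thm:unbounded} may reach infinity along a secondary branch. Finally, the value $4/25$ comes from a rough estimate and is not claimed to be sharp.

\appendix
\section{The kernel for short periods}\label{app}

We prove Proposition~\ref{prop:J}(ii). For $\xi\leq5$, the sum in \eqref{eq:super} is at least $(5\coth5-1)/25>4/25$. So if $T\leq4/25$, every supercritical $\kappa$ exceeds $5$.

Let $\kappa\geq5$ be supercritical. Then $T\kappa^2>\kappa\coth\kappa-1>4$, so that $\eps=1/(T\kappa^2)<\frac14$. For $j\geq1$,
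\[
\frac{jr_j}{\tau}=j^{3/2}\Big(\sqrt{(1+\eps j^{-2})\tanh(\kappa j)}-1\Big)=\frac\eps2j^{-1/2}+\rho_j,
\]
where $|\rho_j|\leq\frac18\eps^2j^{-5/2}+3j^{3/2}e^{-10j}$. In particular, $\sum j|\rho_j|<0.021$.

Fix $x\in(0,\pi)$, and put $Y=\int_x^{2\pi-x}t^{-7/2}\dd t$. The inequalities of Jensen and H\"older give
\[
2(\pi-x)\leq\pi^{7/2}Y,\qquad\int_x^{2\pi-x}t^{-3/2}\dd t\leq\pi^2Y.
\]
By Hurwitz's formula,
\begin{align*}
\sum_{j\geq1}\frac{\sin jx}{\sqrt j}&=\frac12\sqrt{\frac\pi2}\,\sum_{n\geq0}\int_x^{2\pi-x}(t+2\pi n)^{-3/2}\dd t\\
&\leq\frac{\pi^2}2\sqrt{\frac\pi2}\,\big(1+2^{-3/2}\zeta(\tfrac32)\big)Y<12Y.
\end{align*}
Also $|\sin jx|\leq j(\pi-x)<27.5\,jY$. Now differentiate \eqref{eq:J}. In the sum over $n$, the pairs of indices $n\geq0$ and $-n-1$ all contribute positively to $-J'$, and we keep only the first pair. This gives
\begin{align*}
-\frac\pi\tau J'(x)&\geq\frac{15}8\sqrt{\frac\pi2}\,Y-\frac\eps2\sum_{j\geq1}\frac{\sin jx}{\sqrt j}-\sum_{j\geq1}\rho_j\sin jx\\
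&>(2.34-1.5-0.58)Y>0. \qed
\end{align*}

\end{document}
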